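\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sN}{\mathsf{N}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sym}{Sym}
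\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Discrepant transformations of linear GIT quotients]
{$I$-Functions under Discrepant Transformations of Linear GIT Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acosta and Shoemaker related the $I$-functions of two complete toric
orbifolds separated by one discrepant wall, using a linear map and an
asymptotic expansion in one variable. We prove such a correspondence across
any number of steps of a minimal model program with scaling, as an identity
between Borel sums holomorphic in all variables. No completeness or Fano
condition is needed. We extend the result to quotients of vector spaces by
non-abelian reductive groups, and to complete intersections whose degrees do
not lie on the wall. For complete toric orbifolds we also show that finitely
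many sums of the $I$-function of one chamber recover the $I$-function of any
other.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The crepant transformation conjecture predicts that the genus zero
Gromov--Witten theories of $K$-equivalent spaces agree after analytic
continuation. For birational maps which change the canonical class, Acosta
and Shoemaker \cite{AS1} proposed that asymptotic expansion should take the
place of continuation. In \cite{AS} they proved this for complete toric
orbifolds $X_+$ and $X_-$ on the two sides of a discrepant GIT wall: there is
a linear map $L$ with $L\cdot I^+\sim I^-$.

Their expansion is in the one variable transverse to the wall, and the other
variables are formal. The theorem cannot simply be iterated, because the
series obtained after the first wall diverges. It also applies only to tori,
and only in the direction in which the canonical class decreases. This paper
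addresses these three restrictions.

\subsection{Toric results}
Let a torus act on $\CC^m$ with weights $D_1,\dots,D_m$, and put
$\rho=\sum D_j$. Moving the stability condition in the direction $-\rho$ runs
a minimal model program with scaling. Let $X_\pm$ be the quotients at generic
stability conditions $\omega_\pm$. They need not be complete, and both
$I$-functions may diverge. Throughout, the variable $z$ is fixed
(Remark~\ref{r:z}).

\begin{theorem}[Theorem~\ref{t:main}]\label{i:1}
Suppose that $\omega_+-\omega_-=\rho$. On a sector reaching both large radius
limits, $I^+$ and $I^-$ have Borel sums $\II^+$ and $\II^-$, holomorphic in
all variables. There is a surjective linear map
$L\colon H^*_{CR}(X_+)\to H^*_{CR}(X_-)$ such that
\[
\II^+\sim I^+,\qquad L\cdot\II^+=\II^-\sim I^-,
\]
where each expansion is taken in all variables at the corresponding limit.
\end{theorem}

The segment from $\omega_+$ to $\omega_-$ may cross any number of walls, and
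may pass through strata of any codimension. For a single wall we recover the
coefficientwise statement of \cite{AS} in Proposition~\ref{p:wall}.

If the Laplace integral in the Borel sum may be taken along other paths, no
condition on $\omega_\pm$ is needed.

\begin{theorem}[Theorem~\ref{t:any}]\label{i:2}
Let $X_\pm$ be complete, and let $\omega_\pm$ be arbitrary generic stability
conditions. There are finitely many paths $\ell_i$ and linear maps
$L_i\colon H^*_{CR}(X_+)\to H^*_{CR}(X_-)$ such that the sums of $I^+$ along
these paths satisfy
\[
\sum_i L_i\cdot\II^+_{\ell_i}\sim I^-
\]
after analytic continuation. One path suffices if $X_-$ is reached from $X_+$
by wall crossings none of which increases the canonical class.
\end{theorem}

Any two projective toric orbifolds of the same dimension arise in this way.
In particular, the correspondence of \cite{AS} can be reversed, although its
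linear map is not invertible.

\subsection{Non-abelian quotients and complete intersections}
Let $V$ and $E$ be representations of a connected reductive group $G$ with
maximal torus $K$. Let $Y_\pm\subset X^G_\pm=[V/\!/_{\omega_\pm}G]$ be smooth
complete intersections cut out by sections of $E$, where $E=0$ is allowed. We
work in the setting of Webb's formula \cite{We}, recalled in
Section~\ref{s:G}, and push the $I$-functions of $Y_\pm$ forward to
$X_\pm^G$.

\begin{theorem}[Theorem~\ref{t:G}]\label{i:3}
Suppose that $\omega_\pm$ are generic for the action of $K$ on
$V\oplus E^\vee$, that $\omega_+-\omega_-=\det V-\det E$, and that the weights
of $E$ lie in the closed chamber of $\omega_+$ for the action of $K$ on $V$.
Then $I_{Y_+}$ and $I_{Y_-}$ have Borel sums on a common sector, and there is
a linear map $L\colon H^*_{CR}(X^G_+)\to H^*_{CR}(X^G_-)$ such that
\[
L\cdot\II_{Y_+}=\II_{Y_-}\sim I_{Y_-}.
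\]
\end{theorem}

Nothing is assumed about the stabilizers occurring on the walls. For example,
the theorem applies to every discrepant wall crossing between nonempty moduli
spaces of quiver representations with indivisible dimension vector. For tori
it weakens the requirement in \cite{AS} that the weights of $E$ lie on the
wall.

\subsection{Relation to earlier work}
Crepant toric wall crossings were treated by Borisov--Horja \cite{BH} and
Coates--Iritani--Jiang \cite{CIJ}. In the discrepant case,
Gonz\'alez--Woodward \cite{GW} decomposed quantum cohomology rings along toric
minimal model programs. Iritani \cite{Ir1} decomposed quantum $D$-modules
across a toric wall, formally in $z$. For weighted blow-ups between weak Fano
toric stacks he also matched an analytic lift with Orlov's decomposition.
Beyond the toric case there are formal decompositions for blow-ups \cite{Ir2}
and simple GIT wall crossings \cite{GYY}. Shen--Shoemaker \cite{SS} determined
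the asymptotics in the extremal direction for standard flips.

Several of our tools have precedents. Castro-Jim\'enez,
Fern\'andez-Fern\'andez, Koike and Takayama \cite{CFKT} summed certain
divergent GKZ series by passing to a homogenized system. Geometrically,
homogenization replaces $X_\pm$ by partial compactifications of their
canonical bundles, a device used by Mi--Shoemaker \cite{MS}. The Cauchy
transform is a standard tool in the Laplace theory of differential equations
\cite{Ma}. Abelianization of $I$-functions comes from \cite{BCK,We}, and was
applied to Grassmann flops in \cite{PSW}.

The main new step is Proposition~\ref{p:key}. It compares the regularized
$I$-functions along every line in the direction $\rho$ which meets both
domains of convergence. This includes lines inside the discriminant, which
cannot be avoided in the non-abelian application.

\begin{remark}
We do not compute $L$. We also do not know whether one path suffices in
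Theorem~\ref{i:2} under the sole assumption that $K_{X_+}\geq K_{X_-}$ on a
common resolution.
\end{remark}

\section{Toric setup}

\subsection{Chambers and cohomology}
Let $K$ be a torus of rank $r\geq1$ with cocharacter lattice $\LL$, acting on
$\CC^m$ with weights $D_1,\dots,D_m\in\LL^\vee$. We assume that the weights
generate $\LL^\vee$, so that the action is faithful, and that
$\rho=\sum D_j$ is nonzero. For a set $S$ of indices put
$\cone(S)=\sum_{j\in S}\RR_{\geq0}D_j$.

A point $\omega\in\cone\{1,\dots,m\}$ is \emph{generic} if it lies in no
$\cone(S)$ with $|S|<r$. An \emph{$\omega$-basis} is then an $r$-element set
$\delta$ with $\omega\in\cone(\delta)$. The \emph{chamber} $C$ of $\omega$ is
the interior of the intersection of the cones of all $\omega$-bases. It
determines the toric orbifold $X_C=[\CC^m/\!/_\omega K]$. This is complete
exactly when some $k\in\LL$ has $D_j\cdot k>0$ for all $j$.

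The cohomology of $[\CC^S/\!/_\omega K]$ is
\begin{equation}\label{e:H}
H(S)=\Sym(\LL^\vee_\CC)\Big/
\Big(\prod_{j\in J}D_j\ :\ J\subset S,\ \omega\notin\cone(S\setminus J)\Big),
\end{equation}
and its dimension is the number of $\omega$-bases contained in $S$
\cite{BCS,CIJ}. For $\xi\in\LL_\QQ/\LL$ put
$S_\xi=\{j: D_j\cdot\xi\in\ZZ\}$. Then
$H^*_{CR}(X_C)=\bigoplus_\xi H(S_\xi)$. We write $\mathbf 1_\xi$ for the unit
of a summand, $\theta(v)$ for the nilpotent operator of multiplication by
$v\in\LL^\vee_\CC$, and $u_j=\theta(D_j)$.

\subsection{The $I$-function}
We use the logarithmic coordinate $t\in\LL^\vee_\CC$, so the monomial $y^k$ of
\cite{AS} is $e^{t\cdot k}$. Let $\partial_v$ be the derivative in the
direction $v$, and put $\partial_j=\partial_{D_j}$. For
$a\in\ZZ_{\geq0}^m$ define
\[
I^C_a(t)=\sum_{k\in\LL_\QQ}e^{t\cdot k+\theta(t)}I_{k,a},\qquad
I_{k,a}=\prod_{j=1}^m
\frac{\prod_{b\leq0}(u_j+b)}{\prod_{b\leq D_j\cdot k+a_j}(u_j+b)}\,
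\mathbf 1_{[-k]},
\]
where $b$ runs over $D_j\cdot k+\ZZ$. The \emph{$I$-function} of $X_C$ is
$I^C=I^C_0$. Its relation to Gromov--Witten invariants is the mirror theorem
of \cite{CCIT}. The series with $a\neq0$ are auxiliary, and
\[
I^C=Q_aI^C_a,\qquad Q_a=\prod_{j=1}^m\prod_{l=1}^{a_j}(\partial_j+l).
\]
By \eqref{e:H}, $I_{k,a}$ vanishes unless $D_j\cdot k+a_j\in\ZZ_{\geq0}$ for
all $j$ in some $\omega$-basis. Hence the contributing $k$ lie in a lattice,
at bounded distance from the dual cone $C^\vee$. For $a=0$ they lie in
$C^\vee$. The large radius limit is approached as $-\re t\to\infty$ in $C$.

\begin{remark}\label{r:z}
We have set $z=1$. If $\mathrm{Gr}$ is the complex Chen--Ruan degree, then
$I(t,z)=z^{1-\mathrm{Gr}}z^{\theta(\rho)}I(t-\rho\log z)$. So our results hold
for any $z$, with $L$ replaced by
$z^{-\mathrm{Gr}}z^{\theta(\rho)}Lz^{-\theta(\rho)}z^{\mathrm{Gr}}$.

We read the theorem of \cite{AS} for fixed $z$ as well, since $\log z$ cannot
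in general be avoided. For the blow-up of $\mathbb P^2$ at a point, the terms
of $I^+$ of degree zero in $y_1$ have components
\[
1,\quad\log\tilde y_1,\quad g_1-\log z,\quad
\tfrac12\log^2\tilde y_1-g_2+g_1\log z-\tfrac12\log^2z
\]
up to powers of $z$, in the coordinates of \cite{AS}. Here $g_1,g_2$ are
functions of $y_2/z$ with finite limits at $+\infty$. The point component of
$I^-$ requires a combination tending to $\frac12\log^2\tilde y_1$. With
coefficients in $\CC[z,z^{-1}]$ the term $\log^2z$ could not be cancelled.
\end{remark}

\subsection{Wall crossing}
For distinct chambers, write $C_+\succ C_-$ if there are
$\omega_\pm\in C_\pm$ with $\omega_+-\omega_-=\rho$. We abbreviate
$X_{C_\pm}$ to $X_\pm$, and similarly for other objects. The relation holds
in the following cases.
\begin{enumerate}
\item The chambers share a wall in $e^\perp$, with $e>0$ on $C_+$ and
$\rho\cdot e>0$. This is the setting of \cite{AS}. Take
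$\omega_\pm=\sigma\omega_0\pm\rho/2$, with $\omega_0$ in the relative interior
of the wall and $\sigma\gg0$.
\item $\rho\in C_+$, and $C_-$ is any other chamber. Take $\omega_-$ small.
\item $f\colon X_+\to X_-$ is any nontrivial toric birational morphism of
smooth projective toric varieties. Take
$\omega_+=\sigma f^*H_-+\epsilon H_+$ with $H_\pm$ ample, and use that all
discrepancies are positive.
\end{enumerate}

\section{Regularization and Borel summation}

In this section we treat one chamber at a time.

\subsection{Regularization}
Consider a formal sum $F=\sum_kF_{(k)}$, where $F_{(k)}$ is $e^{t\cdot k}$
times a vector-valued polynomial in $t$. The operator
$\partial_\rho-\rho\cdot k$ is nilpotent on $F_{(k)}$, so for $\mu\in\RR$ we
may define
\[
\Reg_\mu F(t,x)=\sum_k
\frac{x^{\mu-\partial_\rho}}{\Gamma(1+\mu-\partial_\rho)}F_{(k)}(t).
\]
This is a version of the regularization in \cite{AS}. It commutes with
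constant linear maps, and with translations and derivatives in $t$. Moreover
\begin{equation}\label{e:hom}
\partial_x\Reg_{\mu+1}F=\Reg_\mu F,\qquad
\Reg_\mu F(t,x)=x^\mu\Reg_\mu F(t-\rho\log x,1).
\end{equation}

Put $D_0=-\rho$. Since $\sum_{j=0}^mD_j=0$, the function
$\sum_{j=0}^m(D_j\cdot k)\log|D_j\cdot k|$ is homogeneous of degree one in
$k\in\LL_\RR$. Stirling's formula and the reflection formula therefore give a
constant $c$ such that
\begin{equation}\label{e:stirling}
\prod_{j=0}^m\Gamma(1+\gamma_j+D_j\cdot k)^{-1}=O(c^{|k|}),
\end{equation}
locally uniformly in $\gamma\in\CC^{m+1}$. By Cauchy's estimates the same
bound holds for derivatives in $\gamma$.

Now $I_{k,a}$ equals $\prod_{j\geq1}\Gamma(1+a_j+D_j\cdot k+u_j)^{-1}$ times a
unit depending only on $[k]$. So for $\eta\in C$ sufficiently deep,
$\Reg_\mu I^C_a$ converges absolutely and locally uniformly when
$t-\rho\log x$ lies in
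\[
\Omega_C=\{\tau\in\LL^\vee_\CC:\ -\re\tau\in\eta+C\}.
\]
For fixed $t$, these $x$ form an annulus $\cA_C(t)$, possibly empty or
unbounded.

\subsection{Differential equations}
Write $[s]_l=s(s-1)\cdots(s-l+1)$. For $d\in\LL$ let
$d_j^\pm=\max(\pm D_j\cdot d,0)$. Given $\gamma=(\gamma_0,a_1,\dots,a_m)$,
consider the system
\begin{equation}\label{e:GKZ}
\begin{gathered}
(x\partial_x+\partial_\rho)h=\gamma_0h,\\
\partial_x^{d_0^+}\prod_{j\geq1}[\partial_j+a_j]_{d_j^+}\,h
=e^{t\cdot d}\,\partial_x^{d_0^-}\prod_{j\geq1}[\partial_j+a_j]_{d_j^-}\,h
\qquad(d\in\LL).
\end{gathered}
\end{equation}
It says that
$w_1^{a_1}\cdots w_m^{a_m}\,h(\sum_{j\geq1}D_j\log w_j,\,w_0)$ solves the
homogeneous GKZ system with matrix $A\colon\ZZ^{m+1}\to\ZZ^{m+1}/\LL$ and
parameter $A\gamma$. We use the following facts.
\begin{itemize}
\item[(G1)] The system is regular holonomic \cite{Ho}. For $x\neq0$ it is
nonsingular off the set $P_A(t-\rho\log x)=0$, where $P_A(\tau)$ is a nonzero
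Laurent polynomial in $e^\tau$, independent of $\gamma$ \cite{GKZ1,Ad}.
\item[(G2)] For $\gamma$ outside finitely many affine hyperplanes, its rank is
the normalized volume $\vol(A)$ \cite{Ad,MMW}.
\item[(G3)] If $A\gamma\notin\ZZ A+\CC A'$ for every facet $A'$ of the cone
spanned by $A$, its monodromy is irreducible
(\cite{GKZ2}, \cite[Theorem~5.1]{SW}).
\end{itemize}
Suppose that $\omega$ is generic for the weights $D_0,\dots,D_m$. The
complements of the $\omega$-bases $\delta\subset\{0,\dots,m\}$ triangulate
$A$, so Gale duality gives
\begin{equation}\label{e:vol}
\vol(A)=\sum_\delta|\det(D_j)_{j\in\delta}|.
\end{equation}

Choose $c_0>0$ so that every class in $\LL_\RR/\LL$ has a representative $k$
with $|D_j\cdot k|\leq c_0$ for $0\leq j\leq m$. We fix integers
$a_j\geq c_0$ and an \emph{irrational} number $\nu\geq c_0$ such that
$(\nu+n,a)$ avoids the hyperplanes in (G2) for every $n\in\ZZ$. To do so,
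first choose $a$ so that none of them contains $\CC\times\{a\}$, and then
exclude countably many $\nu$. Let $\cH_n$ be the system \eqref{e:GKZ} with
$\gamma_0=\nu+n$, and put
\[
\Phi^C_n=\Reg_{\nu+n}I^C_a.
\]

Let $\Sigma_t=\{0\}\cup\{x:P_A(t-\rho\log x)=0\}$. Off a hypersurface
$Z\subset\LL^\vee_\CC$, algebraic in $e^t$, the sets $\Sigma_t$ are finite and
form a covering space. Thus
\[
\cM=\{(t,x):t\notin Z,\ x\notin\Sigma_t\}
\]
is a locally trivial bundle of punctured planes. The solutions of $\cH_n$ form
a local system $\cS_n$ of rank $\vol(A)$ on $\cM$.

\begin{lemma}\label{l:gamma}
Let $C$ be a chamber and $n\in\ZZ$.
\begin{enumerate}
\item The components of $\Phi_n^C$ are linearly independent solutions of
$\cH_n$. They span a local subsystem $\cS_n^C\subset\cS_n$ over the region
$x\in\cA_C(t)$.
\item If $\rho\in\overline C$, then $\cS^C_n=\cS_n$ over this region.
\item The map $\partial_x\colon\cS_n\to\cS_{n-1}$ is an isomorphism, and it
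carries $\cS_n^C$ onto $\cS_{n-1}^C$.
\item Let $\widehat C\subset C$ be a chamber for $D_0,\dots,D_m$. Let $M$ be
the monodromy of a circle $|x|=R$ in a fibre of $\cM$. If
$-\re t+\rho\log R$ lies in a sufficiently deep translate of $\widehat C$,
then $(M-1)\cS_n=\cS^C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\omega\in\widehat C$ and $\gamma=(\nu,a)$. For $\xi\in\LL_\RR/\LL$ let
\[
S=\{0\leq j\leq m:\gamma_j+D_j\cdot\xi\in\ZZ\},
\]
and consider the $H(S)$-valued series
\begin{equation}\label{e:gs}
\sum_{k\in\xi}e^{t\cdot k+\theta(t)}\,x^{\gamma_0+D_0\cdot k+u_0}
\prod_{j=0}^m\Gamma(1+\gamma_j+D_j\cdot k+u_j)^{-1}.
\end{equation}
It solves $\cH_0$ by the functional equation of $\Gamma$. By \eqref{e:H} its
support is at bounded distance from $\widehat C^\vee$. So by
\eqref{e:stirling} it converges in the region described in (4).

By the choice of $c_0$, all the Gamma factors are units for some $k\in\xi$.
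The classes $e^{\theta(t)}$ span $H(S)$, so no nonzero linear form on $H(S)$
kills that term. Different $\xi$ involve different exponents. Hence the
components of all the series \eqref{e:gs} are linearly independent. An
$\omega$-basis $\delta$ is contained in $S$ for exactly
$|\det(D_j)_{j\in\delta}|$ classes $\xi$. By \eqref{e:vol}, the components
form a basis of $\cS_0$.

Suppose that $H(S)\neq0$. If $S\setminus\{0\}$ contains an $\omega$-basis,
then $\xi$ is rational, and $0\notin S$ because $\nu$ is irrational. Up to
units, these series are the summands of $\Phi_0^C$. The monodromy acts on them
by
\begin{equation}\label{e:M}
\exp\big(2\pi i(\nu-\rho\cdot\xi-\theta(\rho))\big),
\end{equation}
which does not have $1$ as an eigenvalue. Otherwise $0\in S$, and $u_0=0$ in
$H(S)$ by \eqref{e:H}. Then the series is single-valued in $x$. This proves
(4) for $n=0$.

For rational $\xi$ the Gamma factor with $j=0$ is a unit for every
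$\gamma_0\in\nu+\ZZ$. So the same independence argument proves (1) for all
$n$.

If $\rho\in\overline C$, then $\omega+s\rho\in C$ for all $s\geq0$. Hence no
$\omega$-basis contains $0$, and $\dim H^*_{CR}(X_C)=\vol(A)$. This proves
(2). Such a chamber exists, and $\partial_x\Phi_n^C=\Phi_{n-1}^C$, so (3)
follows from (1) and (2). Finally, (3) transports (4) to all $n$.
\end{proof}

\subsection{Sectors}\label{s:sec}
For use in Section~\ref{s:G} we fix three further pieces of data: a rational
subspace $\fa\subset\LL^\vee_\RR$ containing $\rho$, a differential operator
$Q$ in $t$ with constant coefficients, and a vector $\zeta\in\LL^\vee_\RR$.
For a chamber $C$ meeting $\fa$, and for $t\in\fa_\CC$, put
\begin{equation}\label{e:F}
\begin{gathered}
F^C(t)=(QI^C)(t+i\zeta),\\
\Psi_n^C(t,x)=\Reg_{\nu+n}F^C(t,x)=(QQ_a\Phi^C_n)(t+i\zeta,x).
\end{gathered}
\end{equation}
The toric case is $\fa=\LL^\vee_\RR$, $Q=1$, $\zeta=0$, in which $F^C=I^C$.

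\begin{definition}
A \emph{sector} around $(\omega,\vartheta)\in\fa\times\fa$ is a set
\[
\cU=\{t\in\fa_\CC:\ -\re t\in\sigma\omega+\Lambda,\ \im t\in\Theta\}.
\]
Here $\Theta$ is an open box around $\vartheta$, $\sigma>0$, and
$\Lambda\ni\omega$ is an open convex rational polyhedral cone in $\fa$,
invariant under translation by $\RR\rho$. We call the sector \emph{small}
when $\Theta$ and $\Lambda/\RR\rho$ are sufficiently narrow and $\sigma$ is
sufficiently large.

For $\omega\in C$ and a function $\FF$ on $\cU$, we write $\FF\sim F^C$ if the
following holds. For every closed cone $C'\subset C\cup\{0\}$, every $N$, and
all sufficiently large $N'$,
\[
\FF(t)-\sum_{\omega\cdot k\leq N'}F^C_{(k)}(t)=O(e^{-N|t|})
\]
as $t\to\infty$ in $\cU$ with $-\re t\in C'$.
\end{definition}

A sector around $(\omega,\vartheta)$ is also a sector around
$(\omega-\rho,\vartheta)$. Below, \emph{general} means outside a locally
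finite union of real affine hyperplanes.

Call a holomorphic germ on a smooth variety \emph{regular} if the algebraic
$D$-module it generates is regular holonomic. Derivatives of regular germs are
regular, and so are their restrictions to smooth subvarieties
\cite[Chapter~6]{HTT}. A regular germ on a torus continues along all paths off
some hypersurface $P=0$. It has moderate growth: on a simply connected
semialgebraic open subset of the complement, each branch is bounded by a
constant times a power of $|P|^{-1}+\sum(|y_i|+|y_i|^{-1})$
\cite[Chapter~II]{De}.

By (G1), these facts apply to $\Psi^C_0(t,1)$ on the torus $\exp(\fa_\CC)$.
Write
\begin{equation}\label{e:P}
P(t)=\sum_{l\in\Xi}c_le^{t\cdot l},\qquad c_l\neq0,
\end{equation}
for the resulting Laurent polynomial. We cannot simply restrict $P_A$, which
may vanish on $\fa_\CC+i\zeta$.

\begin{lemma}\label{l:sector}
Let $\cU$ be a small sector around a general $(\omega,\vartheta)$ with
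$\omega\in C\cap\fa$. Then $\cA_C(t)\neq\emptyset$ for all $t\in\cU$.
Moreover $\Psi^C_0(t,1)$ continues from $\cU\cap\Omega_C$ to $\cU$, where it
is $O(e^{N|t|})$ for some $N$.
\end{lemma}

\begin{proof}
The first claim holds once $\Lambda\subset C+\RR\rho$ and $\sigma$ is large.
Since $\cU$ is convex, for the rest it suffices to show that
$|P(t)|\geq c_1\max_{l\in\Xi}|e^{t\cdot l}|$ on $\cU$ for some $c_1>0$.

For a nonempty collinear subset $\Xi'\subset\Xi$, the partial sum $P_{\Xi'}$
is a monomial times a polynomial in a single monomial. For general
$\vartheta$ and small $\Theta$, the argument of the latter monomial stays away
from the arguments of the roots. Thus there is $c_1>0$ with
$|P_{\Xi'}|\geq2c_1\max_{\Xi'}|e^{t\cdot l}|$ for all such $\Xi'$. Fix
$0<\epsilon<1$ with $\epsilon\sum|c_l|<c_1$.

For general $\omega$, the line $\omega+\RR\rho$ misses each codimension two
subspace cut out by two independent elements of $\Xi-\Xi$. Choose $\Lambda$
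missing these subspaces too. The distance from them to $\sigma\omega+\Lambda$
tends to infinity with $\sigma$. So for large $\sigma$ and any $t\in\cU$, the
set of $l$ with $|e^{t\cdot l}|\geq\epsilon\max_{l'\in\Xi}|e^{t\cdot l'}|$ is
collinear. Taking this set as $\Xi'$ gives the bound.
\end{proof}

\subsection{The Laplace transform}
Split $F^C=F^{\geq}+F^{<}$ according as $\rho\cdot k\geq0$ or
$\rho\cdot k<0$.

\begin{definition}
The \emph{Borel sum} of $F^C$ is
\[
\FF^C(t)=F^{\geq}(t)+\int_0^\infty e^{-x}\Reg_0F^{<}(t,x)\,dx,
\]
where the integrand is continued analytically from small $x$. For $F^C=I^C$
we write $\II^C$.
\end{definition}

If $\rho\in\overline C$, then $F^<=0$ and $\FF^C=F^C$. To compare different
chambers we need a formula which does not involve the splitting.

\begin{lemma}\label{l:taylor}
Let $\sN$ be a nilpotent operator on a finite-dimensional space, and let
\[
h_n(x)=\sum_i\frac{x^{\alpha_i+n+\sN}}{\Gamma(1+\alpha_i+n+\sN)}\,b_i
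\qquad(n\geq0),
\]
where the $b_i$ are vectors and the real numbers $\alpha_i$ are bounded away
from $\ZZ$. Suppose that $h_0$ converges absolutely near $x_0$ and continues
along a path $\ell$ from $x_0$ to $x_1$. Then $\sum_nh_n(x_0)$ converges
absolutely as a double series, and
\[
e^{-x_1}\sum_{n\geq1}h_n(x_1)
=e^{-x_0}\sum_{n\geq1}h_n(x_0)+\int_\ell e^{-x}h_0(x)\,dx.
\]
All convergence is locally uniform in holomorphic parameters if that of $h_0$
is.
\end{lemma}

\begin{proof}
For real $s$ bounded away from $0$ we have
$\|(s+\sN)^{-1}\|=O((1+|s|)^{-1})$. Also
$\prod_{l=1}^n(1+|\alpha+l|)\geq n!/2^n$ for every real $\alpha$. Hence,
uniformly in $i$,
\begin{equation}\label{e:prim}
\Big\|\prod_{l=1}^n(\alpha_i+l+\sN)^{-1}\Big\|\leq c_2^n/n!.
\end{equation}
This gives the convergence. Since $h_n'=h_{n-1}$, every $h_n$ continues along
$\ell$, and Taylor's formula reads
\[
h_n(x_1)=\sum_{l=0}^{n-1}\frac{(x_1-x_0)^l}{l!}h_{n-l}(x_0)
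+\int_\ell\frac{(x_1-x)^{n-1}}{(n-1)!}h_0(x)\,dx.
\]
Now sum over $n\geq1$.
\end{proof}

\begin{proposition}\label{p:sum}
On a sector as in Lemma~\ref{l:sector}, the Borel sum $\FF^C$ exists, is
holomorphic, and satisfies $\FF^C\sim F^C$. For every $R>0$,
\begin{equation}\label{e:sum}
\FF^C(t)=e^{-R}\sum_{n\geq1}\Psi^C_n(t,R)
+\int_R^\infty e^{-x}\Psi^C_0(t,x)\,dx,
\end{equation}
where the $\Psi_n^C$ are continued along the positive $x$-axis.
\end{proposition}

\begin{proof}
By \eqref{e:hom} and Lemma~\ref{l:sector}, $\Psi_0^C(t,\cdot)$ continues to an
angular neighbourhood of the positive axis, with polynomial growth locally
uniformly in $t$. The subseries $\Reg_\nu F^<$ converges on and inside
$\cA_C(t)$. The subseries $\Reg_\nu F^\geq$ converges on and outside it, with
polynomial growth. Hence $\Reg_\nu F^<=\Psi_0^C-\Reg_\nu F^\geq$ also
continues with polynomial growth.

For $\mu'>\mu\geq0$, the function $\Reg_{\mu'}F^<$ is the convolution of
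$\Reg_\mu F^<$ with $x^{\mu'-\mu-1}/\Gamma(\mu'-\mu)$. The integral of this
kernel against $e^{-x}$ is $1$. Also $\Reg_0=\partial_x^N\Reg_N$ for an
integer $N>\nu$. It follows that $\Reg_0F^<$ continues with polynomial growth,
and that we may replace $\Reg_0$ by $\Reg_\nu$ in the definition of $\FF^C$.

For all $\alpha\in\CC$,
\begin{equation}\label{e:inc}
1=e^{-R}\sum_{n\geq1}\frac{R^{\alpha+n}}{\Gamma(1+\alpha+n)}
+\int_R^\infty\frac{e^{-x}x^\alpha}{\Gamma(1+\alpha)}\,dx.
\end{equation}
When $\re\alpha>-1$, the first summand is the corresponding integral over
$[0,R]$. Take $R\in\cA_C(t)$, and apply these two facts termwise to $F^\geq$
and $F^<$ respectively, with $\alpha=\nu-\rho\cdot k-\theta(\rho)$. Since
$\nu$ is irrational, Lemma~\ref{l:taylor} justifies the rearrangement. This
proves the convergence of $F^\geq$, and \eqref{e:sum} for this $R$. By the
same lemma, the right side of \eqref{e:sum} is independent of $R$.

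For the expansion, fix $C'$, and let $t\in\cU$ be large with $-\re t\in C'$.
There are constants $\epsilon,c_3>0$ such that
\[
\re(t-\rho\log x)\cdot k\leq-c_3|t|\,|k|
\qquad(k\in C^\vee,\ 1\leq x\leq e^{\epsilon|t|}).
\]
Use \eqref{e:sum} with $R=1$, and cut off the integral at $e^{\epsilon|t|}$.
By Lemma~\ref{l:sector} the error is $O(e^{-N|t|})$ for every $N$. What
remains can be computed termwise. By \eqref{e:inc}, each of the finitely many
$k$ with $\omega\cdot k\leq N'$ contributes $F^C_{(k)}(t)$, up to an error of
the same kind. By \eqref{e:stirling} and \eqref{e:prim}, the others contribute
at most
\[
e^{c_4|t|}\sum_{\omega\cdot k>N'}c_5^{|k|}e^{-c_3|t||k|},
\]
with constants independent of $N'$. For large $N'$ this is $O(e^{-N|t|})$.
\end{proof}

\section{The correspondence}

Throughout this section $C_+\succ C_-$. Let $\cT\subset\LL^\vee_\CC$ be the
convex open set of $t$ for which both annuli $\cA_\pm(t)$ are nonempty. A
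linear form which is positive on $C_+$ and negative on $C_-$ is positive on
$\rho$. Hence $\cA_-(t)$ is the inner annulus.

\subsection{Away from the discriminant}

\begin{lemma}\label{l:good}
Let $t\in\cT\setminus Z$, and let $|x|=R$ be a circle in
$\cA_+(t)\setminus\Sigma_t$. Then $\cS_0^+$ extends from this circle to a
local subsystem of $\cS_0$ on the punctured disc
$\{|x|\leq R\}\setminus\Sigma_t$. Over $\cA_-(t)\setminus\Sigma_t$ the
extension contains $\cS_0^-$.
\end{lemma}

\begin{proof}
We first reduce to a single $t$. The assertion does not depend on $R$, because
$\cS_0^+$ is already a local subsystem on all of $\cA_+(t)\setminus\Sigma_t$.
Near a given $t$ we may therefore keep $R$ fixed. The punctured discs then
form a trivial bundle, and $\cS_0$ and $\cS_0^\pm$ are locally constant in
$t$. So the truth of the assertion is locally constant on $\cT\setminus Z$,
which is connected.

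Choose $\omega_+$ in general position, with $\omega_-=\omega_+-\rho\in C_-$.
Then $\omega_\pm$ are generic for $D_0,\dots,D_m$. For $s\gg0$, the point
$\omega_++s\rho$ lies in a chamber $C_\infty$ with
$\rho\in\overline{C_\infty}$. For $\sigma\gg0$, take $t\notin Z$ near
$-\sigma\omega_+$ such that the circles $|x|=1$ and $|x|=e^{-\sigma}$ miss
$\Sigma_t$. Let $M_+$ and $M_-$ be their monodromies. By
Lemma~\ref{l:gamma}(4),
\begin{equation}\label{e:image}
(M_\pm-1)\cS_n=\cS_n^\pm .
\end{equation}

By Lemma~\ref{l:gamma}(3) we may prove the assertion for any one $n$ in place
of $0$. For large $|x|$, the components of $\Phi_n^{C_\infty}$ span $\cS_n$.
On the support of this series $\rho\cdot k$ is bounded below. So we may take
$n\ll0$ such that all solutions are $O(|x|^{-1})$ along rays to infinity,
locally uniformly in $t$.

Fix $x_0$ on the unit circle such that the ray $[1,\infty)x_0$ misses
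$\Sigma_t$. Let $g$ be any loop at $x_0$ in the punctured unit disc, and let
$h$ be a germ of $\cS_n$ at $(t,x_0)$. Let $\Upsilon$ be the contour which
comes in from infinity along the ray, follows $g$, and returns along the ray.
Continue $h$ along $\Upsilon$, and put
\[
\widehat h(t',x)=\frac1{2\pi i}\int_\Upsilon\frac{h(t',s)}{s-x}\,ds
\]
for $t'$ near $t$ and for $|x|>1$ off the ray.

This transform commutes with differential operators in $t'$. It commutes with
$\partial_x$ by integration by parts. It also commutes with $x\partial_x$,
since $s/(s-x)=1+x/(s-x)$ and $\int_\Upsilon\partial_sh\,ds=0$. The equations
\eqref{e:GKZ} are built from these operators, so $\widehat h$ solves $\cH_n$.

By Cauchy's formula, the jump of $\widehat h$ across the ray is $\pm(gh-h)$.
Hence $gh-h$ lies in $(M_+-1)\cS_n$, and so
\[
(g-1)\cS_n\subset\cS_n^+\qquad\text{for every }g.
\]
In particular $\cS_n^+$ is invariant under all loops in the punctured disc, so
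it extends. Now take for $g$ a loop which travels to the inner circle, goes
around it, and returns. By \eqref{e:image}, the extension contains $\cS_n^-$.
\end{proof}

\subsection{The general case}
We now allow $t\in Z$. The whole $x$-line may then lie in the singular locus
of $\cH_n$.

\begin{proposition}\label{p:key}
Let $t_0\in\cT$, and fix a circle $|x|=R_\pm$ in each annulus $\cA_\pm(t_0)$.
For all but finitely many radial segments $\ell$ joining the two circles, the
functions $\Phi_n^+$, $n\geq0$, continue holomorphically to a neighbourhood of
$\{t_0\}\times\ell$. For each such $\ell$ there is a surjective linear map
$L\colon H^*_{CR}(X_+)\to H^*_{CR}(X_-)$ such that, near the inner end,
\[
L\cdot\Phi_n^+=\Phi_n^-\qquad\text{for all }n\geq0.
\]
\end{proposition}

\begin{proof}
Let $U$ be a small polydisc around $t_0$. The subsystems of
Lemma~\ref{l:good} fit together to a local subsystem of $\cS_0$ over
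$\{t\in U\setminus Z,\ |x|<R_+,\ x\notin\Sigma_t\}$. Call a point
$x_1\in\Sigma_t$ of this disc \emph{removable} if all sections of the
subsystem near $(t,x_1)$ are single-valued and extend holomorphically to
$(t,x_1)$.

Removability is locally constant as $(t,x_1)$ varies, because the local
monodromy is constant and Laurent coefficients are holomorphic in $t$. Every
point of $\Sigma_t$ in $\cA_+(t)$ is removable, since $\Phi_0^+$ converges
there. Thus the non-removable points stay away from the boundary of the disc,
and they form a finite covering of $U\setminus Z$. Let $q(t,x)$ be the monic
polynomial in $x$ with these roots. Its coefficients are bounded holomorphic
functions on $U\setminus Z$, so they extend to $U$.

Let $\ell$ avoid the roots of $q(t_0,\cdot)$. After shrinking $U$, a convex
neighbourhood $\ell'$ of $\ell$ contains no root of $q(t,\cdot)$ for $t\in U$.
So $\Phi_0^+$ continues along $\ell'$ to a holomorphic function on
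$(U\setminus Z)\times\ell'$. For $x$ near the outer end of $\ell$ it is
holomorphic on all of $U$.

After a linear change of coordinates and further shrinking, $U=U'\times U''$,
where $U'$ is a disc and $\partial U'\times U''$ misses $Z$. The Cauchy
integral of $\Phi_0^+$ over $\partial U'$ is holomorphic on $U\times\ell'$. It
equals $\Phi^+_0$ near the outer end, hence on $(U\setminus Z)\times\ell'$.
This is the required continuation. The $\Phi_n^+$ with $n>0$ continue as
primitives in $x$.

Apply Lemma~\ref{l:good} at one point $t\in U\setminus Z$. Near the inner end,
it shows that each component of $\Phi_0^-$ is a constant linear combination of
the components of $\Phi_0^+$. This defines $L$, which is surjective because
the components of $\Phi_0^-$ are independent. Finally, $L\Phi_n^+-\Phi_n^-$
solves $\cH_n$ and is killed by $\partial_x^n$. It vanishes by
Lemma~\ref{l:gamma}(3).
\end{proof}

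We can now prove the main result, for the series $F^\pm$ of \eqref{e:F}.
Theorem~\ref{i:1} is the case $F^\pm=I^\pm$.

\begin{theorem}\label{t:main}
Let $\omega_\pm\in C_\pm\cap\fa$ satisfy $\omega_+-\omega_-=\rho$, and let
$\cU$ be a small sector around a general $(\omega_+,\vartheta)$. Then there is
a surjective linear map $L\colon H^*_{CR}(X_+)\to H^*_{CR}(X_-)$ such that, on
$\cU$,
\[
\FF^+\sim F^+,\qquad L\cdot\FF^+=\FF^-\sim F^-.
\]
\end{theorem}

\begin{proof}
Both sums exist and have the stated expansions by Proposition~\ref{p:sum}.
Apply Proposition~\ref{p:key} at $t_0+i\zeta$, for some $t_0\in\cU$. By
\eqref{e:hom}, rotating $x$ by an angle $\phi$ has the same effect as replacing
$t_0$ by $t_0-i\phi\rho$. After a small change of $t_0$, we may therefore take
$\ell$ on the positive axis.

Apply $QQ_a$ and restrict to $\fa_\CC+i\zeta$. This gives
$L\Psi_n^+=\Psi_n^-$ for all $n\geq0$ and all $t$ near $t_0$, along $\ell$ and
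hence along the whole positive axis. Formula \eqref{e:sum}, with the same $R$
on both sides, gives $L\FF^+=\FF^-$ near $t_0$. The identity extends to the
connected set $\cU$.
\end{proof}

\begin{remark}\label{r:unique}
If $X_C$ is complete, each class in $\LL_\QQ/\LL$ contains some $k$ with all
$D_j\cdot k>0$, $j\geq1$. As in Lemma~\ref{l:gamma}, the components of $I^C$
are then independent, and so are those of $\II^C$. In the complete toric case
$L$ is therefore unique for a given sector. In particular, the maps for
successive chambers in one sector compose.
\end{remark}

\subsection{A single wall}
Suppose that $C_\pm\cap\fa$ share a wall in a hyperplane
$e^\perp\subset\fa$, with $e>0$ on $C_+\cap\fa$ and $\rho\cdot e>0$. For a
linear form $\kappa$ on $e^\perp$, let $F^\pm_\kappa$ be the sum of the terms
of $F^\pm$ with $k|_{e^\perp}=\kappa$. In the notation of \cite{AS}, this
fixes the exponents of $y_1,\dots,y_{r-1}$.

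\begin{proposition}\label{p:wall}
Each $F_\kappa^+$ converges on $\fa_\CC$. For every $\phi\in\RR$ outside a
discrete set there is a linear map $L$ such that, for all $\kappa$,
\[
L\cdot F^+_\kappa(t+s\rho)\sim F_\kappa^-(t+s\rho)
\qquad\text{as }s\to+\infty,\quad\im(t\cdot e)=\phi .
\]
\end{proposition}

\begin{proof}
Let $\omega_0$ be a general point of the wall. Then
$\omega_0\pm\epsilon\rho\in C_\pm$ for small $\epsilon>0$. So
$\pm\rho\cdot k\geq c_6|k|-O(1)$ on the support of $F_\kappa^\pm$, with
$c_6>0$. By \eqref{e:stirling}, the coefficients of $F_\kappa^+$ decay faster
than exponentially. Thus $F^+_\kappa$ is entire. Only finitely many of its
terms have $\rho\cdot k<0$, so it equals its Borel sum.

Let $P$ as in \eqref{e:P} serve for both signs. Fix $s_0$ large. For
$\sigma\gg0$ and small $\epsilon'>0$ put
\[
\cV=\{t\in\fa_\CC:\ |\re t+\sigma\omega_0|<1,\
|\im(t\cdot e)-\phi|<\epsilon'\}.
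\]
Then $e^{\pm s_0}\in\cA_\pm(t)$ for $t\in\cV$. On $\cV+[-s_0,s_0]\rho$, the
dominant terms of $P$ are those minimizing $\omega_0\cdot l$. Since $\omega_0$
is general, their exponents differ by multiples of $e$. So, as in
Lemma~\ref{l:sector}, $P$ has no zero on this set if $\phi$ avoids a discrete
set.

Hence the $\Psi_n^\pm$ continue along $[e^{-s_0},e^{s_0}]$ for all $t\in\cV$.
As in the proof of Theorem~\ref{t:main}, they satisfy $L\Psi_n^+=\Psi_n^-$
there for some $L$.

The set $\cV$ is invariant under $ie^\perp$, and
$e^{-\theta(t)}\Psi_n^\pm$ is periodic under a lattice in $ie^\perp$. A
polynomial with periodic coefficients determines its coefficients. We may
therefore compare Fourier modes, which gives
\[
L\Reg_{\nu+n}F_\kappa^+=\Reg_{\nu+n}F^-_\kappa
\]
after continuation along the segment. The left side converges for
$x\geq e^{s_0}$, with polynomial growth. The proof of \eqref{e:sum} now shows
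that $LF_\kappa^+$ is the Borel sum of $F_\kappa^-$ on $\cV+\RR\rho$.

Under translation by $w\in e^\perp_\CC$, both sides are $e^{\kappa(w)}$ times
polynomials in $w$. So the identity holds whenever $\im(t\cdot e)=\phi$.
Watson's lemma gives the expansion.
\end{proof}

The same behaviour under translation shows that $\rho$ may be replaced in this
limit by any direction in $\fa$ on which $e$ is positive. This includes the
direction used in \cite{AS}.

\section{Arbitrary pairs of chambers}

In this section the quotients are complete, $F^C=I^C$, and $C_\pm$ are any two
chambers. Given two projective toric orbifolds with the same lattice, we obtain
such a presentation from any generating set of the lattice which contains the
ray vectors of both stacky fans.

Fix $t_+\notin Z$ and a positive $R\in\cA_+(t_+)\setminus\Sigma_{t_+}$. Let
$\ell$ be a path in $\CC\setminus\Sigma_{t_+}$ which starts at $R$ and
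eventually follows the positive axis to infinity. The \emph{sum of $I^+$ along
$\ell$} is the germ at $t_+$ of
\[
\II^+_\ell(t)=e^{-R}\sum_{n\geq1}\Reg_{\nu+n}I^+(t,R)
+\int_\ell e^{-x}\Reg_\nu I^+(t,x)\,dx .
\]
For the straight path this is the Borel sum, by \eqref{e:sum}.

\begin{lemma}\label{l:irr}
The restriction of $\cS_0$ to each fibre $\CC\setminus\Sigma_t$ of $\cM$ is
irreducible.
\end{lemma}

\begin{proof}
By completeness, the zeroth column $A_0$ of $A$ is a positive combination of
all the others. So it is interior to the cone spanned by $A$. The parameter
lies in $\nu A_0+\ZZ A$ and $\nu$ is irrational, so (G3) applies. Thus a stalk
of $\cS_0$ is an irreducible representation of
$\Pi=\pi_1(\cM/2\pi i\LL^\vee)$.

Let $\Pi_0\subset\Pi$ be the image of the fundamental group of the fibre. It
is a normal subgroup containing the class $M_\infty$ of a large circle. By
Clifford's theorem the stalk is a direct sum of translates $g\mathcal G$ of an
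irreducible $\Pi_0$-module $\mathcal G$. Modulo $\Pi_0$, each $g$ is
represented by a loop with $x$ large and constant, and such a loop commutes
with $M_\infty$. Hence $M_\infty$ has the same Jordan form on every summand.

Let $C$ be a chamber with $\rho\in\overline C$, and let $d=\dim X_C$. By
Lemma~\ref{l:gamma}(2) and \eqref{e:M}, the Jordan blocks of $M_\infty$ have
the same sizes as those of $\theta(\rho)=c_1(X_C)$ on $H^*_{CR}(X_C)$. This
class is nef and big, and all twisted sectors have dimension less than $d$. So
$\theta(\rho)^d$ has rank one, and there is exactly one block of size $d+1$.
There can therefore be only one summand.
\end{proof}

\begin{theorem}\label{t:any}
Let $\II^-\sim I^-$ be the Borel sum on any sector as in
Lemma~\ref{l:sector}.
\begin{enumerate}
\item There are finitely many paths $\ell_i$ and linear maps
$L_i\colon H^*_{CR}(X_+)\to H^*_{CR}(X_-)$ such that $\II^-$ is an analytic
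continuation of $\sum_iL_i\cdot\II^+_{\ell_i}$.
\item Suppose that a chain of adjacent chambers leads from $C_+$ to $C_-$, and
that $\rho\cdot e\geq0$ at each wall $e^\perp$, where $e$ is positive on the
earlier chamber. Then one path suffices.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cS_\infty$ be the local system on $\{t\notin Z\}$ of germs of $\cS_0$ at
large positive $x$. By Lemma~\ref{l:gamma}(3), a section $h_0$ determines
unique $h_n\in\cS_n$ with $\partial_x^nh_n=h_0$. For $R'\gg0$ put
\[
\cB(h_0)=Q_a\Big(e^{-R'}\sum_{n\geq1}h_n(t,R')
+\int_{R'}^\infty e^{-x}h_0(t,x)\,dx\Big).
\]
To see that this converges, take a chamber $C$ with $\rho\in\overline C$. A
basis of $\cS_\infty$ is obtained by continuing $\Phi_0^C$ in $t$ with $|x|$
large. Each $\Phi_n^C$ remains $x^{\nu+n-\theta(\rho)}$ times a Laurent series
in a root of $x$, and its coefficients are continued analytically. So the
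exponents remain bounded above, and the $\Phi^C_n$ keep the form required in
Lemma~\ref{l:taylor}.

Thus $\cB$ is a linear map from $\cS_\infty$ to holomorphic functions, and it
commutes with continuation in $t$. By Lemma~\ref{l:taylor}, it sends the
continuation of $\Phi_0^+$ along $\ell$ to $\II^+_\ell$. Choose $t_-\notin Z$
in the given sector such that $\Sigma_{t_-}$ misses the positive axis. There
$\cB$ sends the continuation of $\Phi_0^-$ along that axis to $\II^-$.

By Lemma~\ref{l:irr}, the continuations of $\cS_0^+$ along finitely many paths
$\ell_i$ span $\cS_\infty$ at $t_+$. Continuing to $t_-$ and applying $\cB$
proves (1).

For (2), note that any path in $\cM$ from $(t_+,R)$ to $(t_-,R')$, with
$R'\gg0$, is homotopic to a path in the fibre over $t_+$ followed by a path
with $x$ large and positive. So it suffices to find a path in $\cM$ along
which $\cS_0^+$ continues to a space containing $\cS_0^-$. This property is
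transitive, so we may consider a single wall. If $\rho\cdot e>0$, apply
Lemma~\ref{l:good}.

Suppose that $\rho\cdot e=0$. Take a general point $\omega_0$ of the wall and a
vector $v$ with $v\cdot e>0$. Consider the segment
\[
t=-\sigma\omega_0-sv+i\vartheta,\qquad|s|\leq s_0,
\]
where $\sigma\gg s_0\gg0$ and $\vartheta$ is general. For $|x|=1$, the dominant
part of $P_A(t-\rho\log x)$ is a monomial times a polynomial in
$e^{t\cdot e}$, and the latter factor does not involve $x$. So the unit circle
misses $\Sigma_t$ along the whole segment, which we may perturb to avoid $Z$.
Continuation along the segment commutes with the monodromy $M$ of the circle.
By Lemma~\ref{l:gamma}(4) at the two ends, it carries $\cS^+_0$ onto
$\cS_0^-$.
\end{proof}

By Remark~\ref{r:unique}, at least
$\dim H^*_{CR}(X_-)/\dim H^*_{CR}(X_+)$ paths are needed in (1). So one path
does not suffice in general.

\section{Non-abelian quotients and complete intersections}\label{s:G}

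Let $G$ be a connected reductive group acting faithfully on $V=\CC^m$. Let $K$
be a maximal torus, with weights $D_j$ on $V$, and put
$\fa=\Hom(G,\CC^*)\otimes\RR\subset\LL^\vee_\RR$. A stability condition
$\omega\in\fa$ which is generic for $K$ gives smooth Deligne--Mumford stacks
\[
X^G=[V^{ss}(G)/G]\xleftarrow{\ \varphi\ }X^\circ=[V^{ss}(G)/K]
\xrightarrow{\ j\ }X=[V^{ss}(K)/K].
\]
As in \cite{We}, we assume that $X^G$ is nonempty and that elements of $G$
fixing a stable point have connected centralizers. The latter condition holds
for free actions and for products of general linear groups.

Let $E$ be a representation of $G$ with weights $E_1,\dots,E_p$, and put
$v_i=\theta(E_i)$. Let $Y\subset X^G$ be the zero locus of an equivariant
regular section of $V\times E\to V$, and assume that $Y$ is smooth. Take the
small quasimap $I$-function of $Y$ at $z=1$, with Novikov monomials
$e^{t\cdot\beta}$ and prefactor $e^{\theta(t)}$, where $t\in\fa_\CC$. Its
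relation to Gromov--Witten theory is given by \cite{Zh}. We write $I_Y(t)$ for
its push-forward to $H^*_{CR}(X^G)$.

Let $\Delta$ act on the sector of $g\in K$ by
$\Delta_g=\prod\theta(\alpha)$, the product over the positive roots with
$\alpha(g)=1$. We push forward Webb's formula \cite[Section~1.1]{We} and pair
the factors of opposite roots. It then reads
\begin{equation}\label{e:webb}
\Delta\,\varphi^*I_Y=j^*\widetilde I,
\end{equation}
where, with $b$ running over $E_i\cdot k+\ZZ$,
\[
\widetilde I(t)=\sum_ke^{t\cdot k+\theta(t)}
\prod_{\alpha>0}(-1)^{\lfloor\alpha\cdot k\rfloor}
(\theta(\alpha)+\alpha\cdot k)
\prod_{i=1}^p\frac{\prod_{b\leq E_i\cdot k}(v_i+b)}{\prod_{b<0}(v_i+b)}\,
I_{k,0}.
\]

The proof of the next lemma is essentially the theorem of
Ellingsrud--Str{\o}mme \cite{ES}, applied to each sector. We include the
argument because our quotients need not be complete.

\begin{lemma}\label{l:ES}
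Each of the series $I_Y$ and $\widetilde I$ is the image of the other under a
constant linear map.
\end{lemma}

\begin{proof}
For $g\in K$ let $G_g$ be the identity component of its centralizer, and let
$W_g$ be the Weyl group of $G_g$. On the sector of $g$, the map $\varphi$ is up
to homotopy a bundle of flag varieties of $G_g$. The class $\Delta_g$ has
nonzero integral over the fibre. So $\Delta\varphi^*$ is injective.

Replacing $\alpha$ by $-\alpha$ leaves its factor in $\widetilde I$ unchanged
if $\alpha\cdot k\notin\ZZ$, and changes its sign otherwise. Also $W_g$ fixes
$t$ and preserves the class in $\LL_\QQ/\LL$ corresponding to $g$. Hence the
$g$-component of $\widetilde I$ is $W_g$-anti-invariant. By \eqref{e:webb}, it
remains to show that $j^*$ is injective on anti-invariant classes.

Write the cohomology of this sector of $X$ as
$\Sym(\LL_\CC^\vee)/\mathfrak i$. An anti-invariant class has a representative
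$\Delta_gf$ with
$f\in\Sym(\LL_\CC^\vee)^{W_g}=H^*_{G_g}(V^g)$. Suppose that $j^*$ kills it.
Integration over the flag variety shows that $f$ vanishes on
$V^g\cap V^{ss}(G)$. This set is the $G_g$-semistable locus of $V^g$. Indeed,
an unstable point fixed by $g$ has an optimal destabilizing subgroup commuting
with $g$ \cite{Ke}.

The Kempf--Ness stratification of $V^g$ is equivariantly perfect
\cite{Ki,Hos}. Together with Kirwan surjectivity on the strata, this shows
that $f$ is a sum of push-forwards along maps $G_g\times_BV'\to V^g$. Here
$B\supset K$ is a Borel subgroup of $G_g$, and $V'$ is a $B$-stable linear
subspace consisting of $K$-unstable points. By localization, each such
push-forward has the form
\[
\pm\Delta_g^{-1}\sum_{w\in W_g}\sgn(w)\,
w\big(f'\cdot\mathrm{eu}(V^g/V')\big)
\]
with $f'\in\Sym(\LL_\CC^\vee)$. The Euler class $\mathrm{eu}(V^g/V')$ is
supported on $V'$, so it lies in the $W_g$-invariant ideal $\mathfrak i$. Hence
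$\Delta_gf\in\mathfrak i$.
\end{proof}

Put $\rho_Y=\sum D_j-\sum E_i\in\fa$, and assume that $\rho_Y\neq0$. In the
next statement, sectors, Borel sums and the chambers $C_\pm$ refer to the
action of $K$ on $V\oplus E^\vee$, whose weights sum to $\rho_Y$.

\begin{theorem}\label{t:G}
Let $\omega_\pm\in C_\pm\cap\fa$ define $Y_\pm\subset X^G_\pm$ as above, with
$\omega_+-\omega_-=\rho_Y$. Suppose that every $E_i$ lies in the closed chamber
of $\omega_+$ for the action of $K$ on $V$. Then on a small sector around a
general $(\omega_+,\vartheta)$ the Borel sums $\II_{Y_\pm}$ exist, and there is
a linear map $L\colon H^*_{CR}(X_+^G)\to H^*_{CR}(X_-^G)$ with
\[
\II_{Y_+}\sim I_{Y_+},\qquad L\cdot\II_{Y_+}=\II_{Y_-}\sim I_{Y_-}.
\]
If $C_\pm\cap\fa$ share a wall, then Proposition~\ref{p:wall} also holds for
$I_{Y_\pm}$.
\end{theorem}

\begin{proof}
Let $\widehat X_\pm$ be the toric quotients of $V\oplus E^\vee$. Form the
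series $F^\pm$ of \eqref{e:F} from their $I$-functions, with
\[
Q=\prod_{\alpha>0}\partial_\alpha\prod_{i=1}^p\partial_{E_i},\qquad
\zeta=\pi\Big(\sum_{\alpha>0}\alpha+\sum_{i=1}^pE_i\Big).
\]
The factor of the weight $-E_i$ in the toric $I$-function, multiplied by
$v_i+E_i\cdot k$, is
\[
(-1)^{\lfloor E_i\cdot k\rfloor}
\frac{\prod_{b\leq E_i\cdot k}(v_i+b)}{\prod_{b<0}(v_i+b)}.
\]
For $\chi\in\LL^\vee$, the ratio of $e^{\pi i\chi\cdot k}$ to
$(-1)^{\lfloor\chi\cdot k\rfloor}$ depends only on $[k]$. Therefore the
restriction of $F^\pm$ to $X_\pm\subset\widehat X_\pm$ differs from
$\widetilde I^\pm$ by an invertible constant linear map. By Lemma~\ref{l:ES},
$I_{Y_\pm}$ is a linear image of $F^\pm$.

On the plus side the restriction loses nothing. Suppose that $\omega_+$ is a
non-negative combination of the $-E_i$ and the $D_j$ with $j\in S$. Then
$\cone(S)$ contains a point $\omega_++\sum s_iE_i$ with $s_i\geq0$. By
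hypothesis this point lies in the chamber of $\omega_+$ for $V$, so
$\omega_+\in\cone(S)$. Hence $\widehat X_+$ is a vector bundle over $X_+$, and
the two have the same Chen--Ruan cohomology as vector spaces. By
Lemma~\ref{l:ES} again, $F^+$ is a linear image of $I_{Y_+}$.

Constant linear maps commute with Borel summation and with asymptotic
expansion. We take $L$ to be the composite
\[
H^*_{CR}(X_+^G)\to H^*_{CR}(\widehat X_+)\to H^*_{CR}(\widehat X_-)
\to H^*_{CR}(X_-^G).
\]
The middle map is given by Theorem~\ref{t:main}, or by
Proposition~\ref{p:wall} for the last assertion. It is the identity if
$C_+=C_-$.
\end{proof}

\begin{remark}
For a quiver with dimension vector $d$, the non-generic points of
$\fa=\{\omega:\omega\cdot d=0\}$ satisfy $\omega\cdot d'=0$ for some
$0<d'<d$. These are proper hyperplanes when $d$ is indivisible. So the
genericity hypothesis holds on both sides of a general point of any wall.

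For an example with $E\neq0$, let $X_+$ be the blow-up of $\mathbb P^n$ at a
point, with $n\geq3$. Let $Y_+$ be the strict transform of a smooth
hypersurface $Y_-$ through that point. The class of $Y_+$ is nef but does not
lie on the wall, so \cite{AS} does not apply. Here $\rho_Y\cdot e=n-2>0$, and
Theorem~\ref{t:G} does apply.
\end{remark}

\end{document}
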